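\documentclass[10pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\vp}{\varphi}
\newcommand{\vk}{\varkappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\noindent UDC: 517.938.5; 531.38

\begin{center}
{\Large\bf Separation of variables and algebraic solution\\[1mm]
in the Bogoyavlensky case of the Kowalevski top\\[1mm]
in a double force field}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
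\end{center}

{\footnotesize We integrate the first critical subsystem of the
Kowalevski top in a double force field (the Bogoyavlensky case). The
roots of an explicit real quadratic polynomial are shown to satisfy
Abel--Jacobi equations of genus two. We express all phase variables
through these roots and show that every regular level with a nonzero
value of the Bogoyavlensky integral has an algebraic solution in real
separated variables.}

\vspace{3mm}
Keywords: Kowalevski top, double field, Bogoyavlensky case, algebraic
separation of variables, Boolean functions

\tableofcontents

\section{Introduction}\label{sec1}

This paper continues the study of the algebraically solvable systems
considered by M.P.~Kharlamov \cite{KhI,KhII}. We first recall the
notions we need.

An algebraic solution on an integral manifold consists of auxiliary
variables $s_k$ with two properties. They obey equations
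$\phi_k(\mathbf s)\dot s_k=\sqrt{V_k(s_k)}$ with polynomials $V_k$. The
phase variables are polynomials, with single-valued coefficients, in
basic radicals $\sqrt{\pm(s_k-e_\gamma)}$. A rational function of the
radicals takes this form once its denominator is rationalized. The
values of $\mathbf s$ that correspond to real motions make up the
accessible region.

Such a solution reduces the count of Liouville tori to linear algebra
over $\mathbb Z_2$. Let the rows of a binary matrix $\mathcal C$ list
the radicals in the monomials that determine a phase point. Let
$\mathcal C'$ consist of the columns of those radicals that periodically
vanish in a given rectangle of the accessible region (the second group).
Then the rectangle is covered by
\begin{equation}\label{count}
2^{\rk\mathcal C-\rk\mathcal C'}
\end{equation}
connected components of the integral manifold
\cite[Theorems 1, 3]{KhII}.

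The Kowalevski top in a double field is integrable \cite{RS,BRS} and has
three critical subsystems with two degrees of freedom. The second and
third have algebraic solutions \cite{KhSav,Kh07}. The first was found by
Bogoyavlensky in 1984 \cite{Bog}, and Zotev described its topology
\cite{Zot}. Its special periodic motions, which form a system with one
degree of freedom, were integrated in \cite{Kh06}. The analysis of this
subsystem in \cite{KhII} rests on these motions, because no general
solution was available. The same gap is recorded in
\cite{KhSavGeo,KhN}, and we know of no later work that closes it. The
genus two curves obtained from the Lax pair in \cite{FGN} concern the
cases with a circle symmetry.

Here we integrate the first subsystem. Let $a>b>0$ be the field
intensities, $p^2=a^2+b^2$ and $r^2=a^2-b^2$. Let $h$ be the energy and
$f\ne0$ the value of the Bogoyavlensky integral. Put
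\begin{equation}\label{qV}
q(\la)=(\la^2-r^4)^2+2hf^2(\la^2-r^4)+2f^4(p^2-\la),\qquad
V(\la)=(r^4-\la^2)\,q(\la).
\end{equation}
Theorem~\ref{th1} gives explicit variables for which
\[
f(s_1-s_2)\dot s_1=\sqrt{V(s_1)},\qquad
f(s_2-s_1)\dot s_2=\sqrt{V(s_2)}.
\]
Theorem~\ref{th2} expresses all phase variables through $s_1,s_2$ on the
regular levels. If $q$ has real roots, then $s_1,s_2$ are real, and
Theorem~\ref{th3} finds their accessible region. Otherwise $s_1,s_2$ may
become complex conjugate. For that case Theorem~\ref{th4} provides real
separated variables on a second explicit curve, although we do not write
out the phase variables in terms of them. The set $f=0$ lies in the
second critical subsystem \cite{Atlas} and is not considered.

The construction in Section~\ref{sec3} was suggested by Klein's line
coordinates in the theory of the Kummer surface \cite{Hud}, but its proof
is a direct calculation. The final formulas are of the type found in
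other problems by Kowalevski \cite{Kow} and K\"otter \cite{Kot}.

\section{Equations of motion and the first critical subsystem}\label{sec2}

The equations of the top are
\begin{equation}\label{EP}
2\dot\omega_1=\omega_2\omega_3+\beta_3,\quad
2\dot\omega_2=-\omega_1\omega_3-\alpha_3,\quad
\dot\omega_3=\alpha_2-\beta_1,\quad
\dot{\bs\alpha}=\bs\alpha\times\bs\omega,\quad
\dot{\bs\beta}=\bs\beta\times\bs\omega,
\end{equation}
with $|\bs\alpha|=a$, $|\bs\beta|=b$, $\bs\alpha\cdot\bs\beta=0$. We use
the complex variables of \cite{KhII}:
\begin{equation}\label{cv}
\begin{gathered}
x_1=(\alpha_1-\beta_2)+\ri(\alpha_2+\beta_1),\qquad
y_1=(\alpha_1+\beta_2)+\ri(\alpha_2-\beta_1),\\
z_1=\alpha_3+\ri\beta_3,\qquad w_1=\omega_1+\ri\omega_2,\qquad
w_3=\omega_3 .
\end{gathered}
\end{equation}
In this section the index 2 marks the complex conjugate of the quantity
with index 1. The first critical subsystem is the invariant set
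$\mM=\{x_1=-w_1^2\}$. Put
\[
\eta=w_1w_2,\qquad m_1=w_1w_3+z_1,\qquad n_1=w_1^2z_2+y_1z_1,\qquad
\zeta_1=y_2m_1-\eta z_1 .
\]
The compact integral manifold $\mF_{h,f}\subset\mM$ is defined by
\begin{equation}\label{level}
\begin{gathered}
z_1^2=r^2+w_1^2y_2,\qquad z_2^2=r^2+w_2^2y_1,\qquad
\eta^2+y_1y_2+2z_1z_2=2p^2,\\
2h=w_3^2+2\eta-y_1-y_2,\qquad f=w_2m_1+z_2w_1=w_1m_2+z_1w_2 .
\end{gathered}
\end{equation}
We always assume $f\ne0$, and hence $\eta>0$. With
$\partial=-2\ri\,d/dt$, equations \eqref{EP} on $\mM$ become
\begin{equation}\label{ode}
\partial w_1=-m_1,\quad \partial z_1=-w_1(\eta+y_2),\quad
\partial y_1=2(z_2w_1-y_1w_3),\quad \partial w_3=y_2-y_1 .
\end{equation}
Every identity below has a conjugate, obtained by interchanging the
indices 1, 2 and changing the sign of $\partial$.

\begin{remark}\label{rem1}
The set $\mM_*=\mM\cap\{\eta>0\}$ is a connected analytic four-manifold.
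Indeed, the equation $x_1=0$ defines two circles $z_1=\pm r$, $|y_1|=2b$
in the configuration space $SO(3)$, and their complement $X$ is
connected. The set $\mM_*$ is the double cover $w_1=\pm\sqrt{-x_1}$ of
$X\times\bR$. A full turn of the body about its symmetry axis
interchanges the sheets. Hence a rational function that is nonzero at one
point of $\mM_*$ is nonzero on an open dense set, and may be cancelled
from identities. In such arguments $h$ and $f$ are regarded as functions
on $\mM_*$.
\end{remark}

The construction is based on the functions
\begin{equation}\label{psiphi}
\psi_1=(y_2-\eta)w_1+z_1w_3,\qquad \vp_1=\eta y_1+z_2m_1 .
\end{equation}
The definitions and the expressions for $z_1^2$ and $f$ in \eqref{level}
give
\begin{equation}\label{id1}
w_1\vp_2=fz_1-r^2w_2,\qquad z_1\vp_2=fy_2w_1+r^2m_2,\qquad
\vp_2-w_2\psi_1=\eta^2+z_1z_2 .
\end{equation}
Substituting the expressions for $h$ and $f$, we also find
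\begin{equation}\label{id2}
\psi_2+2hw_2=(\eta-y_2)w_2+w_3m_2,\qquad
\zeta_1=fw_1+w_3\psi_1-n_1-2hz_1 .
\end{equation}
Each of $m_1,\psi_1,n_1$ is a combination of $w_1$ and $z_1$. The same
combinations of the first two identities \eqref{id1} yield
\begin{equation}\label{id3}
\begin{gathered}
m_1\vp_2=f(\psi_1+\eta w_1)+r^2z_2,\qquad
\psi_1\vp_2=f\zeta_1+r^2(\psi_2+2hw_2),\\
n_1\vp_2=fw_1(y_1y_2+z_1z_2)+r^2\zeta_2 .
\end{gathered}
\end{equation}
Finally, \eqref{ode} gives $\partial\eta=z_2w_1-z_1w_2$ and
$\partial m_1=-w_3m_1-w_1(\eta+y_1)$, and then
\begin{equation}\label{der}
\partial\psi_1=-n_1,\qquad
\partial\vp_1=f\eta-w_3\vp_1=w_2n_1-\psi_2m_1 .
\end{equation}

\section{Separation of variables}\label{sec3}

Introduce the polynomials
\[
g(\la)=\frac{\la^2-r^4}{f^2},\qquad \vk(\la)=\la\,(g+2h)-f^2 .
\]
Then $q=f^4[g^2+2hg+2(p^2-\la)]$. Note that $q(r^2)=4b^2f^4$ and
$q(-r^2)=4a^2f^4$ are positive. The sign $\equiv$ denotes congruence
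modulo $q$. Every class has a unique representative
\[
\xi_3-\xi_1\la-\xi_2\,g-\xi_0\,\vk ,
\]
and we call $(\xi_0,\xi_1,\xi_2,\xi_3)$ its coordinates. We have
\begin{equation}\label{rules}
\begin{gathered}
\la^2=f^2g+r^4,\qquad \la g=\vk-2h\la+f^2,\\
g(g+2h)\equiv2(\la-p^2),\qquad
\la\vk\equiv f^2\la+r^4g+2(hr^4-p^2f^2).
\end{gathered}
\end{equation}
Thus multiplication by $\la$ replaces the coordinates by
\begin{equation}\label{mult}
\bigl(\xi_2,\ \ f^2\xi_0-2h\xi_2-\xi_3,\ \ r^4\xi_0+f^2\xi_1,\ \
2(p^2f^2-hr^4)\xi_0-r^4\xi_1-f^2\xi_2\bigr).
\end{equation}

Let $\av{\Lambda}$ be the coefficient of $\la^3$ in the remainder of
$\Lambda$ modulo $q$. By \eqref{rules}, this functional vanishes on the
squares and pairwise products of $1,\la,g,\vk$, except that
$\av{1\cdot\vk}=\av{\la g}=f^{-2}$. In particular, the first three
coordinates of $\Lambda$ are
\begin{equation}\label{coord}
\xi_0=-f^2\av{\Lambda},\qquad \xi_1=-f^2\av{g\Lambda},\qquad
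\xi_2=-f^2\av{\la\Lambda}.
\end{equation}
For $\bv=(v',v'')$ and $\bu=(u',u'')$, let $\bv\otimes\bu$ be the
polynomial with coordinates $(v'u',v''u',v'u'',v''u'')$. Writing
$[\,\cdot\,,\cdot\,]$ for the $2\times2$ determinant, we get
\begin{equation}\label{pair}
\av{(\bv\otimes\bu)(\bv^*\otimes\bu^*)}=-f^{-2}[\bv,\bv^*]\,[\bu,\bu^*].
\end{equation}

Now put $\bv_k=(w_k,\psi_k)$, $\bu_k=(1,\vp_k)$ and
$\Lambda_{jk}=\bv_j\otimes\bu_k$. Our main objects are
\begin{equation}\label{Xi}
\Xi_\pm=\Lambda_{12}\pm\Lambda_{21},\qquad\text{where}\quad
\Lambda_{12}=(\vp_2-\la)\psi_1-(\vp_2\,g+\vk)\,w_1 .
\end{equation}
The coefficients of $\Lambda_{21}$ are conjugate to those of
$\Lambda_{12}$, so $\Xi_+$ is a real polynomial.

Let $D=f\partial$. The key fact is the congruence
\begin{equation}\label{key}
(\la+fw_3)\Lambda_{12}+r^2\Lambda_{21}\equiv
\bv_1\otimes D\bu_2-D\bv_1\otimes\bu_2 .
\end{equation}
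To prove it, note that $D\bv_1=-f(m_1,n_1)$ and
$D\bu_2=(0,fw_3\vp_2-f^2\eta)$. By \eqref{mult}, the four coordinates of
\eqref{key} reduce to
\begin{align*}
w_1\vp_2+fw_3w_1+r^2w_2&=fm_1,\\
f^2w_1-2hw_1\vp_2-\psi_1\vp_2+fw_3\psi_1+r^2\psi_2&=fn_1,\\
r^2(r^2w_1+w_2\vp_1)+f^2(\psi_1+\eta w_1)&=fm_1\vp_2,\\
r^2[\psi_2\vp_1-r^2(\psi_1+2hw_1)]+f^2w_1(2p^2-\vp_2+w_2\psi_1)
&=fn_1\vp_2 .
\end{align*}
The first line is the first identity \eqref{id1}. After $w_1\vp_2$ and
$\psi_1\vp_2$ are substituted, the second line is the second identity
\eqref{id2}. The third follows from \eqref{id3}, since
$r^2w_1+w_2\vp_1=fz_2$. In the fourth, the square bracket equals
$f\zeta_2$ and $2p^2-\vp_2+w_2\psi_1=y_1y_2+z_1z_2$, so it is the last
identity \eqref{id3}. This proves \eqref{key}.

Denote
\[
B=\vp_1-\vp_2,\quad C=[D\bv_1,D\bv_2],\quad \mu_k=D\vp_k,\quad
\nu_k=[\bv_k,D\bv_k],\quad c_k^\pm=\mu_k\mp\nu_k .
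\]
The functions $B,C$ are purely imaginary, and
$c_2^\pm=-\overline{c_1^\pm}$. By \eqref{id1} and \eqref{der},
\[
[\bv_1,\bv_2]=[\bu_2,\bu_1]=B,\quad [D\bv_1,\bv_2]=\mu_1,\quad
[\bv_1,D\bv_2]=-\mu_2,\quad \mu_1+\mu_2=-fw_3B .
\]
The Pl\"ucker identity for $\bv_1,D\bv_1,\bv_2,D\bv_2$ reads
$\nu_1\nu_2-\mu_1\mu_2=BC$, that is,
\begin{equation}\label{plu}
c_1^+c_2^-+c_2^+c_1^-=-2BC .
\end{equation}
To apply Remark~\ref{rem1}, consider the points of $\mM_*$ with
\begin{equation}\label{test}
z_1=a,\qquad w_3=0,\qquad |w_1|^2=b,\qquad y_1=w_1^2 .
\end{equation}
At these points
\[
f=a(w_1+w_2),\quad B=b(w_1^2-w_2^2),\quad C=2a^2f^2(w_1^2-w_2^2),\quad
c_1^+=2afw_1(b+w_1^2).
\]
Hence $B$ and $C$ may be cancelled from identities.

Cramer's rule gives $B\,D\bv_1=\mu_1\bv_1+\nu_1\bv_2$ and
$B\,D\bu_2=\mu_2(\bu_1-\bu_2)$. Substituting these into \eqref{key} and
into the Leibniz formula for $D\Lambda_{12}$, we obtain
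\[
B(\la\Lambda_{12}+r^2\Lambda_{21})\equiv
\mu_2\Lambda_{11}-\nu_1\Lambda_{22},\qquad
B\,D\Lambda_{12}-(DB)\Lambda_{12}=\mu_2\Lambda_{11}+\nu_1\Lambda_{22}.
\]
Combining these relations with their conjugates gives
\begin{align}
B(\la\pm r^2)\,\Xi_\pm&\equiv
c_2^\pm\Lambda_{11}\pm c_1^\pm\Lambda_{22},\label{A}\\
B\,D\Xi_+-(DB)\,\Xi_+&=c_2^+\Lambda_{11}-c_1^+\Lambda_{22}.\label{Bq}
\end{align}

Define $U_\pm$ and $\ell$ as the remainders
\begin{equation}\label{U}
U_\pm\equiv(\la\pm r^2)\,\Xi_\pm^2,\qquad \ell\equiv\Xi_+\Xi_- .
\end{equation}
By \eqref{pair}, the only nonzero pairings of the $\Lambda_{jk}$ are
$\av{\Lambda_{11}\Lambda_{22}}=-\av{\Lambda_{12}\Lambda_{21}}=B^2/f^2$.
With \eqref{A} this gives
\begin{equation}\label{zero}
\av{\Xi_\pm^2}=\mp2B^2/f^2,\qquad \av{U_\pm}=\av{\ell}=\av{\la\ell}=0 .
\end{equation}
Therefore $\deg U_\pm\le2$ and $\deg\ell\le1$. Let $A_\pm$ be the
coefficient of $\la^2$ in $U_\pm$, and $\ell_1$ that of $\la$ in $\ell$.
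Pairing the congruences \eqref{A} with themselves and with each other, we
find
\begin{equation}\label{lead}
f^2A_\pm=\pm2c_1^\pm c_2^\pm,\qquad f^2\ell_1=c_1^+c_2^--c_2^+c_1^- .
\end{equation}
The polynomial $(\la^2-r^4)\ell^2-U_+U_-$ is divisible by $q$ and has
degree at most four. Its coefficient of $\la^4$ is given by \eqref{lead}
and \eqref{plu}, so
\begin{equation}\label{quart}
(\la^2-r^4)\,\ell^2-U_+U_-=4f^{-4}B^2C^2\,q .
\end{equation}
By \eqref{zero}, the product of $\la\pm r^2$ and the remainder of
$\Xi_\pm^2$ equals $U_\pm\mp2f^{-2}B^2q$. This gives the first of the
following formulas, and \eqref{quart} then gives the second:
\begin{equation}\label{val}
U_\pm(\mp r^2)=\pm2f^{-2}B^2q(\mp r^2),\qquad
U_\pm(\pm r^2)=\pm2f^{-2}C^2 .
\end{equation}

From now on write $U=U_+$ and $A=A_+=-2|c_1^+|^2/f^2$. \emph{The
separated variables $s_1,s_2$ are the roots of $U$.} Call a point
\emph{exceptional} if $A=0$ or $s_1=s_2$. Call it \emph{generic} if it is
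not exceptional, $BC\ne0$, and $U$ is coprime to $q$. At the point
\eqref{test} with $w_1=\sqrt b$ we have $A\neq0$, and $U=A(\la^2-r^4)$ by
\eqref{val}. So none of the conditions defining a generic point fails
identically, and generic points are dense in $\mM_*$.

Eliminate $\Lambda_{11},\Lambda_{22}$ from the three relations \eqref{A},
\eqref{Bq}. By \eqref{plu} and \eqref{lead}, the result is
\[
f^2A(\la-r^2)\,\Xi_-\equiv N\,\Xi_+-2BC\,D\Xi_+,\qquad
N=f^2\ell_1(\la+r^2)+2C\,DB .
\]
Multiply by $(\la+r^2)\Xi_+$, and recall that $q$ does not depend on
time. We get
\begin{equation}\label{DU}
f^2A(\la^2-r^4)\,\ell=NU-BC\,DU .
\end{equation}
This is an equality of polynomials, since both sides have degree at most
three. At a nonexceptional point put $Y_k=-f\dot U(s_k)/A$, where the dot
acts on the coefficients of $U$. Then $DU(s_k)=2\ri AY_k$, and \eqref{DU}
gives
\begin{equation}\label{ellY}
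f^2(r^4-s_k^2)\,\ell(s_k)=2\ri BC\,Y_k .
\end{equation}
Square this equality and use \eqref{quart} at $\la=s_k$. At generic
points we obtain $Y_k^2=V(s_k)\ne0$. Differentiating $U(s_k)=0$ and
$Y_k^2=V(s_k)$ gives $\dot s_k$ and $\dot Y_k$. The resulting equations
extend to all nonexceptional points by continuity. We have proved the
following theorem.

\begin{theorem}\label{th1}
Let $f\ne0$, and let $\Xi_+$ be defined by \eqref{psiphi}, \eqref{Xi}.
The remainder $U$ of $(\la+r^2)\Xi_+^2$ modulo $q$ is a real polynomial
of degree at most two. On the open dense set where it is quadratic with
distinct roots $s_1,s_2$, these roots satisfy
\begin{equation}\label{AJ}
f(s_1-s_2)\dot s_1=Y_1,\qquad f(s_2-s_1)\dot s_2=Y_2,\qquad
Y_k^2=V(s_k).
\end{equation}
Moreover, $2f(s_1-s_2)\dot Y_1=V'(s_1)$ and
$2f(s_2-s_1)\dot Y_2=V'(s_2)$, so neither variable can stay at a simple
root of $V$.
\end{theorem}

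\begin{remark}\label{rem2}
Put $z=h^2-2p^2$ and $\theta=h+g(\la)$. Then $2\la\equiv\theta^2-z$, and
the equation $q=0$ is equivalent to
$(\theta^2-z)^2-4f^2\theta+4(f^2h-r^4)=0$. The discriminant of this
quartic is a constant multiple of
\[
\{27f^4+4z[9(f^2h-r^4)+2z^2]\}^2-64[3(f^2h-r^4)+z^2]^3 .
\]
This is the left side of Zotev's equation of the bifurcation diagram, as
quoted in \cite[Section 3]{KhII}. Accordingly, we call a nonempty level
$\mF_{h,f}$ with $f\neq0$ regular if the roots of $q$ are simple.
\end{remark}

\section{The algebraic solution}\label{sec4}

Consider a regular level, and let $e_1,\dots,e_4$ be the roots of $q$.
Fix any values of the square roots $\ve_j=\sqrt{r^2+e_j}$ and put
\[
\sigma=\ve_1\ve_2\ve_3\ve_4=\pm2af^2,\qquad
d_j=\frac1{\ve_j\,q'(e_j)} .
\]
These constants extend analytically to the nearby levels. The basic
radicals are
\[
R_{1j}=\sqrt{e_j-s_1},\quad R_{2j}=\sqrt{s_2-e_j}\quad(j\le4),\qquad
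R_{k5}=\sqrt{r^2-s_k},\quad R_{k6}=\sqrt{r^2+s_k}\quad(k=1,2).
\]
Let $P_\gamma=R_{1\gamma}R_{2\gamma}$. For $\{j,k,l,m\}=\{1,2,3,4\}$ put
\begin{equation}\label{S}
\begin{aligned}
S_j&=\frac{R_{1j}R_{15}R_{16}R_{2k}R_{2l}R_{2m}
+R_{2j}R_{25}R_{26}R_{1k}R_{1l}R_{1m}}{s_2-s_1},\\
S_{jk}&=\frac{R_{1j}R_{1k}R_{15}R_{2l}R_{2m}R_{26}
-R_{2j}R_{2k}R_{25}R_{1l}R_{1m}R_{16}}{s_2-s_1},\\
\Delta&=\sqrt2\sum_{j<k}d_jd_k(e_j+e_k)(e_j-e_k)^2S_{jk}.
\end{aligned}
\end{equation}

Take a generic point on this or a nearby level, and write $A=-\rho^2$
with $\rho>0$. By \eqref{U}, \eqref{val} and \eqref{AJ}, the equalities
\begin{equation}\label{signs}
\Xi_+(e_j)=\frac{\rho P_j}{\ve_j},\qquad
B=-\frac{\ri f\rho P_6}{\sqrt2\,\sigma},\qquad
Y_k=\prod_{\gamma=1}^6R_{k\gamma}
\end{equation}
hold up to sign. We make them exact by choosing, in turn, the signs of
$R_{1j}$, of $R_{16}$, and of $R_{15},R_{25}$.

To find $\Xi_-$ we need the value of $BC$, including its sign. We compute
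determinants of remainders in the basis $1,\la,\la^2,\la^3$. The
definition of $\Lambda_{jk}$ gives
$\det(\Lambda_{12},\Lambda_{21},\Lambda_{11},\Lambda_{22})=-B^4/f^4$.
Hence, by \eqref{A} and \eqref{plu},
\[
\det(\Xi_+,\la\Xi_+,\Xi_-,\la\Xi_-)=-4B^3C/f^4 .
\]
Multiplication by $(\la+r^2)\Xi_+$ has determinant
$q(-r^2)\prod_j\Xi_+(e_j)$. It takes these four classes to $U$, $\la U$,
$(\la+r^2)\ell$, $\la(\la+r^2)\ell$. The determinant of the latter is the
resultant $A\,U(-r^2)\ell(s_1)\ell(s_2)$. Using \eqref{val}, we obtain
\[
A\,\ell(s_1)\ell(s_2)=-2f^{-2}BC\prod_{j=1}^4\Xi_+(e_j).
\]
Substitution of \eqref{ellY} and \eqref{signs} turns this into
$BC=-f^2\rho^2P_5P_6/(2\sigma)$. Now \eqref{ellY} reads
\[
\ell(s_1)=-\frac{\ri\rho^2}{\sigma}R_{25}R_{26}\prod_{j=1}^4R_{1j},
\qquad
\ell(s_2)=-\frac{\ri\rho^2}{\sigma}R_{15}R_{16}\prod_{j=1}^4R_{2j}.
\]
Since $\ell$ is linear,
$(s_2-s_1)\ell(e_j)=R_{2j}^2\ell(s_1)+R_{1j}^2\ell(s_2)$. Therefore
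\begin{equation}\label{Xim}
\Xi_-(e_j)=\frac{\ell(e_j)}{\Xi_+(e_j)}
=-\frac{\ri\rho\,\ve_j}{\sigma}S_j .
\end{equation}

By \eqref{coord} and the first identity \eqref{id1},
\begin{equation}\label{rec}
w_1\pm w_2=-f^2\av{\Xi_\pm},\qquad
\psi_1\pm\psi_2=-f^2\av{g\,\Xi_\pm},\qquad
z_1\pm z_2=-f\av{(\la\pm r^2)\Xi_\pm}.
\end{equation}
Here $\av{\Lambda}=\sum_j\Lambda(e_j)/q'(e_j)$ by Lagrange interpolation.
It remains to find $\rho$. We substitute \eqref{rec} into
$2B=(w_1-w_2)(\psi_1+\psi_2)-(w_1+w_2)(\psi_1-\psi_2)$ and get
\[
2B=-\frac{\ri f^2\rho^2}{\sigma}\sum_{j<k}d_jd_k(e_k^2-e_j^2)
\bigl(\ve_j^2S_jP_k-\ve_k^2S_kP_j\bigr).
\]
The identity $\ve_j^2(s-e_k)-\ve_k^2(s-e_j)=(e_j-e_k)(r^2+s)$, used for
$s=s_1$ and $s=s_2$, shows that the last bracket equals
$(e_j-e_k)P_6S_{jk}$. Comparison with the value of $B$ in \eqref{signs}
gives
\begin{equation}\label{rho}
f\rho\,\Delta=-2 .
\end{equation}
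Equations \eqref{rec} and \eqref{level} now determine all the variables
\eqref{cv}.

\begin{theorem}\label{th2}
At every nonexceptional point of a regular level, the signs of the
radicals can be chosen so that $Y_k=\prod_\gamma R_{k\gamma}$,
$\Delta\ne0$, and
\begin{equation}\label{sol}
\begin{aligned}
\omega_1&=\frac f\Delta\sum_{j=1}^4d_jP_j, &\qquad
\omega_2&=-\frac f{\sigma\Delta}\sum_{j=1}^4d_j(r^2+e_j)S_j,\\
\alpha_3&=\frac1\Delta\sum_{j=1}^4d_j(r^2+e_j)P_j, &
\beta_3&=\frac1{\sigma\Delta}\sum_{j=1}^4d_j(r^4-e_j^2)S_j .
\end{aligned}
\end{equation}
With $w_1=\omega_1+\ri\omega_2$ and $z_1=\alpha_3+\ri\beta_3$, the other
phase variables are given by
\begin{equation}\label{sol2}
\omega_3=\frac{f-2\omega_1\alpha_3-2\omega_2\beta_3}
{\omega_1^2+\omega_2^2},\quad
\alpha_1+\ri\beta_1=\frac{z_1^2-r^2-w_1^4}{2w_1^2},\quad
\beta_2-\ri\alpha_2=\frac{z_1^2-r^2+w_1^4}{2w_1^2},
\end{equation}
and by the same formulas with $-\ri$ in place of $\ri$. Conversely, for
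every choice of signs these expressions satisfy \eqref{level} identically
in $s_1,s_2$. They also satisfy $U=-\rho^2(\la-s_1)(\la-s_2)$ and
\eqref{signs}, with $\rho$ defined by \eqref{rho}.
\end{theorem}

\begin{proof}
At generic points the formulas were derived above. Any other
nonexceptional point is a limit of generic points of nearby levels. Pass
to a subsequence along which all radicals converge. The formulas persist
in the limit, and \eqref{rho} shows that $\Delta\ne0$.

For the converse, take a generic point close to the level. Near it the
radicals can be chosen continuously, and the formulas recover the phase
point from $h,f,s_1,s_2$. So the continuous map $(h,f,s_1+s_2,s_1s_2)$
from $\mM_*$ to $\bR^4$ is locally injective there, and hence open. The
stated identities therefore hold on an open set of these four parameters.
They persist under analytic continuation in $(h,f)$ to the given level,
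and under continuation in $s_1,s_2$. A loop of $s_k$ around one root of
$V$ changes the sign of exactly one radical, so every choice of signs is
reached.
\end{proof}

For later use, put $\Phi[T]=(s_2-s_1)^{-1}\bigl(Y_1/T(s_1)-Y_2/T(s_2)\bigr)$
for a polynomial $T$. Then
\begin{equation}\label{sym}
\begin{aligned}
S_j&=P_kP_lP_m\,\Phi[(e_k-\la)(e_l-\la)(e_m-\la)],\\
S_{jk}&=P_lP_mP_6\,\Phi[(e_l-\la)(e_m-\la)(r^2+\la)].
\end{aligned}
\end{equation}
Multiply the numerators and denominators in \eqref{sol} by $P_6$. We see
that the phase variables are rational in the four monomials $P_jP_6$ and
the symmetric functions of the pairs $(s_1,Y_1)$, $(s_2,Y_2)$.

\section{Accessible regions and real variables}\label{sec5}

First consider a regular level on which $q$ has real roots. Let $e_1$ be
the least and $e_4$ the greatest of them. At a generic point of this or a
nearby level, $A<0$. Also $U(\pm r^2)<0$ by \eqref{val}, since $B$ and
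$C$ are purely imaginary. At a real root $e$ of $q$, the value
$U(e)=(e+r^2)\Xi_+(e)^2$ has the sign of $e+r^2$.

Suppose that $e_4>r^2$. Then $U$ has a real root $s_k>e_4$, at which
$V(s_k)<0$. This is impossible, because $Y_k$ is real. So $e_4<r^2$. If
$e_1<-r^2$, then $q(-e_1)=q(e_1)+4f^4e_1<0$, and $q$ would again have a
root greater than $r^2$. So $e_1>-r^2$. The signs of $U$ now show that,
with a suitable numbering,
\[
-r^2<s_1<e_1<e_4<s_2<r^2 .
\]
Consequently $\Delta$ is bounded near the level, and by \eqref{rho} the
coefficient $A$ is bounded away from zero. By density, the level has no
exceptional points, and $(s_1,s_2)$ lies in the closed rectangle
$\Pi=[-r^2,e_1]\times[e_4,r^2]$.

On $\Pi$ the radicals that belong to real roots are real. If
$e_3=\bar e_2$ is not real, take $\ve_3=\bar\ve_2$ and
$R_{k3}=\overline{R_{k2}}$, which is compatible with \eqref{signs}. Then
\eqref{sol} is real. By the converse part of Theorem~\ref{th2}, the image
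of the level is dense in $\Pi$. The level is compact, so its image is all
of $\Pi$. This proves the next statement.

\begin{theorem}\label{th3}
Suppose that on a regular level $q$ has real roots, the least being $e_1$
and the greatest $e_4$. Then $-r^2<e_1<e_4<r^2$. The variables $s_1,s_2$
are real and distinct on the whole level, and \eqref{AJ}, \eqref{sol},
\eqref{sol2} hold at all its points. The accessible region is
\[
s_1\in[-r^2,e_1],\qquad s_2\in[e_4,r^2].
\]
\end{theorem}

The method of Boolean functions now applies directly to these levels. By
\eqref{signs} and \eqref{sym}, a phase point over the interior of $\Pi$
determines, and is determined by, the signs of the six monomials
\[
P_1P_6,\quad P_2P_6,\quad P_3P_6,\quad P_4P_6,\quad Y_1,\quad Y_2 .
\]
The second group consists of $R_{11},R_{16},R_{24},R_{25}$. Their columns
$100010$, $111110$, $000101$, $000001$ are independent. If all roots of
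$q$ are real, then $\rk\mathcal C=6$, and \eqref{count} gives four tori.
If two roots are real, the branches of $R_{k2}$ and $R_{k3}$ change
together. Then $\rk\mathcal C=5$, and there are two tori. These numbers
were obtained by other means in \cite{Zot,KhII}.

\medskip
We turn to the regular levels on which $q$ has no real roots. Here
$s_1,s_2$ need not be real. For example, at the point \eqref{test} with
$a^2=2$, $b=1$, $w_1=(1+\ri)/\sqrt2$ we have $h=1$, $f=2$ and
\[
q=\la^4+6\la^2-32\la+89,\qquad
\Xi_+=-\tfrac{\sqrt2}{4}(\la^3+3\la^2+7\la-11),\qquad
U=-32(\la^2+4\la+11).
\]

We first show that a trajectory on such a level meets the exceptional set
only at isolated instants, so that Theorem~\ref{th2} describes every
trajectory. By analyticity it suffices to rule out two cases.

Suppose that $A=0$ on a time interval. Then $c_1^+=c_2^+=0$, so
$B\,\Xi_+=0$ by \eqref{A}, and $B=0$ by \eqref{zero}. By \eqref{val}, $U$
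is a constant multiple of $\la+r^2$. If the multiple were nonzero, then at
nearby generic points $U$ would have a real root of large modulus, where
$V<0$. So $U=0$. The roots of $q$ are simple, hence $\Xi_+=0$, and
$\omega_1=\alpha_3=0$ by \eqref{rec}. Then $\omega_2\ne0$, and the
equations \eqref{EP} for $\dot\alpha_3,\dot\alpha_1,\dot\omega_1$ give in
turn $\alpha_1=0$, $\omega_3=0$, $\beta_3=0$. This contradicts $f\ne0$.

Suppose that $U=A(\la-s)^2$ with $A\ne0$ on a time interval. Then $s$ is
real and $\dot U(s)=0$. The equality $f^2\dot U(s)^2=A^2V(s)$ holds by
continuity from generic points, so $s=\pm r^2$. By \eqref{val}, $BC=0$,
and $U_-(s)$ is a nonzero multiple of $U(-s)\ne0$. Thus $U_+U_-$ has a
zero of order exactly two at $s$. But \eqref{quart} gives
$U_+U_-=(\la^2-r^4)\ell^2$, which cannot have a zero of this order at
$s$.

Real variables are now obtained from three classical facts. Let $J$ be
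the Jacobian of a curve $Y^2=V(\la)$, where $V$ is any real sextic with
simple roots. A pair of points $(s_1,Y_1)$, $(s_2,Y_2)$ represents the
point of $J$ given by their sum minus the canonical class.
\begin{enumerate}
\item[(i)] Write this point as $2\bz$. The field of rational functions of
$\bz\in J$ is generated by the symmetric functions of the pair and the
ratios $P_\gamma/P_\delta$ \cite[Chapter IIIa]{Mum}.
\item[(ii)] If the curve has exactly one real oval, then $J(\bR)$ is
connected \cite{GH}.
\item[(iii)] (Richelot; see \cite{BM}.) Let $V=E_0E_1E_2$ with linearly
independent real quadratics $E_i$. Put $\hat E_i=E_j'E_k-E_jE_k'$ for
cyclic $(i,j,k)$. For a suitable real $c\ne0$, the curve
$\hat Y^2=c\hat E_0\hat E_1\hat E_2$ has genus two, and its Jacobian
$\hat J$ admits real isogenies $\chi:J\to\hat J$ and $\hat\chi:\hat J\to J$
with $\chi\hat\chi=2$. The map $\chi$ pulls $d\la/\hat Y$ and
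$\la\,d\la/\hat Y$ back to $d\la/Y$ and $\la\,d\la/Y$, up to a common
nonzero real factor.
\end{enumerate}
For the classical Kowalevski top, Richelot's transformation was used in
\cite{LM}.

Take $E_0=r^4-\la^2$, and let $E_1,E_2$ be the monic real quadratic
factors of $q$. Both are positive on $\bR$. Their coefficients of $\la$
are opposite, and are nonzero because $q$ is not even. It follows that
each $\hat E_i$ has degree two. A linear dependence among the $E_i$ would
make $E_1+E_2$ proportional to $E_0$, which is impossible. So (iii)
applies. Each of $E_1/E_2$, $E_0/E_1$, $E_0/E_2$ has a maximum and a
minimum on the real projective line, so all roots of the $\hat E_i$ are
real. The new curve therefore has three ovals. Two of them, $O_1$ and
$O_2$, lie over disjoint finite segments. The pairs in $O_1\times O_2$
form an embedded two-torus in $\hat J(\bR)$, hence a connected component.
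It contains a half-period $\hat\tau$, represented by a pair of branch
points.

Consider a trajectory. By Theorem~\ref{th1} and the preceding argument,
there is a time interval on which it is nonexceptional and $Y_1Y_2\ne0$.
Since $U$ and $\dot U$ are real, the pair $(s_k,Y_k)$ defines a point of
$J(\bR)$. By \eqref{AJ} this point moves with constant velocity:
\begin{equation}\label{lin}
\frac{ds_1}{Y_1}+\frac{ds_2}{Y_2}=0,\qquad
\frac{s_1\,ds_1}{Y_1}+\frac{s_2\,ds_2}{Y_2}=\frac{dt}{f}.
\end{equation}
By (ii), we can write it as $2\bz(t)$, where $\bz(t)$ is a uniform motion
in the connected group $J(\bR)$. By \eqref{sym} and (i), the phase
variables are fixed rational functions of $\bz(t)+\tau$, where $\tau$ is
one of the sixteen half-periods of $J$. By analyticity this remains true
for all $t$.

The point $\hat\bz=\chi(\bz)+\hat\tau$ stays in the component
$O_1\times O_2$. It is therefore represented by real points
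$(\hat s_k,\hat Y_k)\in O_k$. By (iii), they satisfy \eqref{lin} with
another nonzero real constant in place of $f$. Fix $\bz_0\in\hat J$ with
$2\bz_0=\hat\tau$, and choose a continuous $\bz_1(t)\in\hat J$ with
$\hat\chi(\bz_1-\bz_0)=\bz$. Then $2\bz_1=\hat\bz$, and the phase
variables are rational functions of $\bz_1$. Applying (i) to the new
curve, we obtain the last statement.

\begin{theorem}\label{th4}
Suppose that on a regular level $q$ has no real roots. Then
$\hat E_0\hat E_1\hat E_2$ has six distinct real roots $\hat e_\gamma$.
Along every trajectory the phase variables are rational functions of the
radicals $\sqrt{\hat s_k-\hat e_\gamma}$, where the real variables
$\hat s_1,\hat s_2$ oscillate in two disjoint segments bounded by these
roots and satisfy
\[
(\hat s_1-\hat s_2)^2\Bigl(\frac{d\hat s_k}{dt}\Bigr)^2
=\hat c\,\hat E_0(\hat s_k)\hat E_1(\hat s_k)\hat E_2(\hat s_k),
\qquad k=1,2 .
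\]
The real constant $\hat c\ne0$ and the segments depend only on the level.
The rational functions belong to a finite list that depends only on the
level.
\end{theorem}

Theorems \ref{th3} and \ref{th4} together cover all regular levels with
$f\ne0$. In view of \cite{KhSav,Kh07}, all three critical subsystems with
two degrees of freedom of the Kowalevski top in a double field are
therefore algebraically solvable.

\end{document}
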